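\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfk}{{\mathbf k}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}

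\begin{document}
\title{Pullbacks and Pfaffian formulas in algebraic cobordism beyond local complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that algebraic cobordism, and every oriented Borel--Moore homology theory, has functorial pullbacks along many morphisms which are not local complete intersections. They include all flat morphisms whose fibres have unobstructed singularities, all perfect embeddings of codimension two and all Gorenstein embeddings of codimension three. We deduce intrinsic fundamental classes for the corresponding degeneracy loci and compute them.
\end{abstract}

\section{Introduction}

Let $X\subset Y$ be the locus where a general, symmetric or skewsymmetric map of vector bundles on a smooth variety has rank at most $r$. When $X$ has the expected codimension, its class in the Chow ring is a determinant or a Pfaffian in Chern classes. The content of such a formula is that one of its sides depends only on the scheme $X$, while the other depends only on the bundles.

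In the algebraic cobordism $\Omega_*$ of Levine--Morel \cite{LevineMorel} the first side is missing. The fundamental class of $X$ should be the pullback of $1$ along $X\to\Spec\bfk$, but pullbacks are defined only for local complete intersection (l.c.i.) morphisms, and singular degeneracy loci are rarely l.c.i. For this reason Hudson and Matsumura \cite{HMSegre,HM}, in lifting to $\Omega^*$ the $K$-theoretic formulas of \cite{HIMN}, computed the class of a chosen resolution instead. That class is attached to the bundles and flags which present $X$.

There is a good reason for the restriction to l.c.i.\ morphisms. Levine \cite{Levine} proved that $\Omega_*$ admits no fundamental classes for all Cohen--Macaulay schemes which are compatible with l.c.i.\ pullbacks. Two ways around this are known. One can pass to connective $K$-theory, as in Dai--Levine \cite{DaiLevine}, and give up the universal formal group law. Or one can endow the morphisms with a quasi-smooth derived structure, as in Lowrey--Sch\"urg \cite{LowreySchurg} and Annala \cite{Annala}, and obtain maps which depend on that structure.

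The aim of this paper is to show that one can go well beyond l.c.i.\ morphisms without changing the theory or adding any structure. The relevant condition comes from deformation theory. We call a scheme \emph{unobstructed} if every deformation of an affine open subscheme over a local Artin algebra extends along every surjection of such algebras. Examples are l.c.i.\ schemes, rigid schemes, schemes with $T^2=0$, Cohen--Macaulay schemes of embedding codimension two, Gorenstein schemes of embedding codimension three and, more generally, schemes which are locally in the linkage class of a complete intersection \cite{Buchweitz}. In Definition \ref{defUnob} we extend the notion to morphisms.

\vspace{2mm}

\noindent{\bf Main Theorem} (Theorem \ref{thmMain}, Propositions \ref{propFlat} and \ref{propDet}). {\it Let $A_*$ be any oriented Borel--Moore homology theory. Every unobstructed morphism $f:X\to Y$ of quasi-projective schemes has a pullback
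\[
f^*:A_*(Y)\longrightarrow A_*(X).
\]
These maps extend the l.c.i.\ pullbacks and are compatible with composition, transverse base change and external products. Each of the following classes consists of unobstructed morphisms and is closed under composition and transverse base change:
\begin{enumerate}[\rm(I)]
\item the flat morphisms with unobstructed fibres;
\item the morphisms of determinantal type, which include all l.c.i.\ morphisms, all perfect embeddings of grade two and all perfect Gorenstein embeddings of grade three.
\end{enumerate}
In particular every unobstructed scheme $X$ has a fundamental class $1_X\in A_*(X)$, and these classes are preserved by l.c.i.\ pullbacks and by products.}

\vspace{2mm}

No integer is inverted and $Y$ may be arbitrarily singular. For instance, class (I) contains every finite flat morphism of degree three and every finite flat Gorenstein morphism of degree at most five. The codimensions two and three cannot be increased (Proposition \ref{propSharp}).

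An l.c.i.\ morphism is a regular embedding followed by a family with smooth fibres. We prove that, up to homotopy, an unobstructed morphism is a regular embedding followed by a family with \emph{rigid} fibres. Such a family can be resolved fibre by fibre, and this produces a pullback. Versality shows that the result does not depend on the factorisation. Functoriality requires a resolution procedure which commutes with products, and we construct one.

The new classes can be computed for all three kinds of degeneracy loci (Theorem \ref{thmFormula}). For example, let $E$ have odd rank $e$ on a smooth variety $Y$, and let $X$, of codimension three, be defined by the submaximal Pfaffians of a section of $\wedge^2E^\vee\otimes L$. Write $x_1,\dots,x_e$ for the Chern roots of $E^\vee$, put $\ell=c_1(L)$, and let $\oplus$ and $\ominus$ denote sum and difference in the formal group law. Then the image of $1_X$ in $\Omega^*(Y)$ is
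\begin{equation}\label{eqIntro}
\sum_{\substack{I\subset\{1,\dots,e\}\\ |I|=3}}\
\frac{\prod_{i<j,\ \{i,j\}\cap I\neq\emptyset}\,(x_i\oplus x_j\oplus\ell)}{\prod_{i\in I,\ j\notin I}\,(x_i\ominus x_j)}.
\end{equation}
Thus this expression depends only on the subscheme $X$, which may be singular or nonreduced.

Two limitations should be stated. We do not prove that all the Schubert varieties considered in \cite{HM} are unobstructed, so the question of their fundamental classes is settled here only in part (Remark \ref{remLag}). Moreover, the general construction uses a desingularisation functor which is fixed once and for all. The pullbacks in class (II) and those of Theorem \ref{thmFormula} do not depend on it.

The idea of studying an algebra through a rigid algebra which specialises to it is due to Herzog \cite{Herzog} and was developed by Buchweitz \cite{Buchweitz}. The deformation theory used in Section \ref{secDet} is essentially that of Schaps \cite{Schaps}, Kleppe--Laksov \cite{KleppeLaksov} and Svanes \cite{Svanes}. We include short proofs of the forms we need.

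The paper is organised as follows. Section 2 collects the facts on homology theories and deformations that are used later. Section 3 defines pullbacks for rigid families, and Section 4 extends them to unobstructed morphisms. Section 5 treats degeneracy loci.

\paragraph*{Notations and conventions:} The field $\bfk$ is algebraically closed of characteristic $0$. Unless we say otherwise, schemes are quasi-projective over $\bfk$, points are closed and fibres are taken over closed points. Two morphisms with the same target are \emph{transverse} if they are Tor-independent. An \emph{\'etale neighbourhood} of a closed subscheme $Z_0$ of an affine scheme $Z$ is an \'etale morphism $Z'\to Z$, with $Z'$ affine, which is an isomorphism over $Z_0$. Every open set containing $Z_0$ contains an affine one which still contains $Z_0$, so we may shrink such neighbourhoods freely. The Lazard ring $\Omega_*(\Spec\bfk)$ is denoted by $\LL$.

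\section{Preliminaries}

\subsection{Borel--Moore homology theories}

We fix an oriented Borel--Moore homology theory $A_*$ in the sense of \cite[Definition 5.1.3]{LevineMorel}. It has pushforwards for projective morphisms, functorial pullbacks for l.c.i.\ morphisms, and external products compatible with both. It is additive on disjoint unions, so a locally constant function $X\to\ZZ$ acts on $A_*(X)$. We use two further axioms.
\begin{itemize}
\item[(BC)] If a projective morphism $g$ and an l.c.i.\ morphism $f$ are transverse, with base changes $g'$ and $f'$, then $f^*g_*=g'_*f'^*$.
\item[(EH)] If $q$ is a torsor under a vector bundle, then $q^*$ is bijective.
\end{itemize}
A finite composition of such torsors will be called an \emph{affine fibration}. By Jouanolou's lemma \cite{Jouanolou}, every scheme is the base of an affine fibration whose total space is affine.

If $i:Z\to X$ is the zero scheme of a regular section of a bundle $E$ of rank $e$, then
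\begin{equation}\label{eqTop}
i_*\,i^*=\tilde c_e(E).
\end{equation}
Indeed, by (BC), (EH) and the splitting principle, both sides equal $s^*s_*$ for the zero section $s$ (compare \cite[Lemma 6.6.7]{LevineMorel}).

\subsection{Deformations}

Let $a:Z\to W$ be a morphism of $Y$-schemes and $M$ a coherent sheaf on $Z$. We set
\[
T^i(W/Y;M):=\mathcal{E}xt^i_{\calO_Z}(\mathbf{L}a^*L_{W/Y},M),
\]
where $L_{W/Y}$ is the cotangent complex, and we omit $Y$ when it is a point. These sheaves are coherent and commute with flat pullback in $Z$. We need the following standard facts \cite{Andre,Illusie}.
\begin{itemize}
\item[(T1)] Let $Z\subset Z'$ be a square-zero extension of affine $Y$-schemes with ideal $M$. If $T^1(W/Y;M)=0$, then $a$ extends to $Z'$.
\item[(T2)] Let $B\subset B'$ be a square-zero extension with ideal $J$, let $Z$ be an affine scheme over $B$, and let $J\otimes\calO_Z\to M$ be a linear map. The obstruction to extending $Z$ by $M$ over $B'$, compatibly with this map, is a section of $T^2(Z/B;M)$. Hence an extension exists if one exists \'etale locally on $Z$.
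\item[(T3)] There is an exact sequence
\[
T^1(Z/W;M)\to T^1(Z/Y;M)\to T^1(W/Y;M)\to T^2(Z/W;M),
\]
whose last term vanishes if $a$ is l.c.i.
\item[(T4)] If $Z\to W$ and $Z\to Y$ are l.c.i., then $W\to Y$ is l.c.i.\ near $a(Z)$.
\end{itemize}
The last fact follows from the transitivity sequence, because a morphism is l.c.i.\ at a point exactly when its second Andr\'e--Quillen homology with coefficients in the residue field vanishes.

\begin{lem}\label{lemNak}
Fix $z\in Z$ and write $T(M)=T^1(W/Y;M)_z$.
\begin{enumerate}[\rm(a)]
\item If $h_1,\dots,h_r\in\mathfrak m_z$ is an $M$-regular sequence and $T(M/(h)M)=0$, then $T(M)=0$.
\item Let $Z\to B$ be flat and let $Z_b$ be the fibre through $z$. If $T(\calO_{Z_b})=0$, then $T(\calO_Z)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For one regular element $h$, the module $T(M)/hT(M)$ embeds in $T(M/hM)$. So (a) follows from Nakayama's lemma and induction. For (b), we show that $T(\calO_Z\otimes N)=0$ for every finite $\calO_{B,b}$-module $N$, by induction on $\dim N$. This functor of $N$ is half exact, so we may take $N=\calO_{B,b}/\mathfrak p$ with $\mathfrak p$ prime. The case $\mathfrak p=\mathfrak m_b$ is the hypothesis. Otherwise apply (a) to an element of $\mathfrak m_b\setminus\mathfrak p$.
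\end{proof}

To pass from formal to algebraic objects we use Popescu's approximation theorem \cite{Popescu} in the following form. Let $R$ be a finitely generated $\bfk$-algebra, $I$ an ideal and $n\geq1$. Any solution in the $I$-adic completion $\hat R$ of a finite polynomial system over $R$ is congruent modulo $I^n$ to a solution defined on an \'etale neighbourhood of $V(I)$.

\begin{lem}\label{lemExt}
Let $Z$ and $W$ be affine schemes with morphisms to $Y$, let $Z_0\subset Z$ be closed with ideal $I$, and let $a:Z_0\to W$ be a $Y$-morphism. If $T^1(W/Y;I^n/I^{n+1})=0$ for all $n\geq1$, then $a$ extends to a $Y$-morphism on an \'etale neighbourhood of $Z_0$.
\end{lem}
\begin{proof}
By (T1), $a$ extends compatibly to all infinitesimal neighbourhoods. This gives a point of the affine $Z$-scheme $W\times_YZ$ with values in the completion of $\calO(Z)$. Approximate it modulo $I$.
\end{proof}

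\begin{lem}\label{lemAlg}
Let $P\to B$ be a flat morphism of affine schemes, $I\subset\calO(B)$ an ideal and $B_n=V(I^{n+1})$. Let $X_n\subset P\times_BB_n$, for $n\geq0$, be compatible closed subschemes with $X_n$ flat over $B_n$. Then there is an affine scheme $\calX$ over $P$ which is flat over $B$ and satisfies $\calX\times_BB_1=X_1$.
\end{lem}
\begin{proof}
Put $R=\calO(P)$. Choose a row $a_0$ of generators of the ideal of $X_0$ in $R/IR$, and a matrix $b_0$ whose columns generate the relations among them. By flatness, generators and relations lift from each $X_n$ to $X_{n+1}$. In the limit we get a solution of $ab=0$ over $\hat R$. Approximate it modulo $I^2$ by a solution $(a',b')$ on an \'etale neighbourhood, and let $\calX=V(a')$. Then $\calX\times_BB_1=X_1$. All relations among the entries of $a_0$ lift to relations among those of $a'$, so $\Tor_1^{\calO_B}(\calO_\calX,\calO_{B_0})=0$. By the local criterion, $\calX$ is flat over $B$ along $X_0$. Now shrink $\calX$.
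\end{proof}

\section{Rigid families}

\subsection{Resolution of singularities and products}

We begin by modifying a functorial resolution so that it commutes with products. The new centres need not be smooth, which is harmless here.

\begin{prop}\label{propRes}
To every scheme $F$ one can attach a sequence of blow-ups with nowhere dense centres, starting from $F_{\rm red}$ and ending with a smooth scheme $\widetilde F$, with the following properties. The steps are labelled by an ordered set independent of $F$, and all but finitely many centres are empty.
\begin{enumerate}[\rm(a)]
\item The first centre is the reduced singular locus of $F_{\rm red}$. If its blow-up is smooth, all the other centres are empty.
\item For a smooth morphism $F'\to F$, the centres for $F'$ are the inverse images of those for $F$.
\item Each stage for $F\times F'$ is the product of the corresponding stages for $F$ and $F'$, and the ideal of its centre is the product of the ideals of their centres.
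\end{enumerate}
\end{prop}
\begin{proof}
In this proof points need not be closed. We may assume that all schemes are reduced. Temkin \cite[Theorem 1.2.1]{Temkin} attaches to every reduced quasi-excellent $\mathbb Q$-scheme a finite sequence of blow-ups, with nonempty centres lying over the singular locus, which ends with a regular scheme. This sequence commutes with surjective regular morphisms.

First blow up the reduced singular locus, and call the result $F^{(1)}$. Suppose that $F^{(c)}\to F$ has been constructed and is regular over every point $\xi$ with $\dim\calO_{F,\xi}<c$. This holds for $c=1$. Let $\Sigma\subset F$ be the image of the singular locus of $F^{(c)}$, and let
\[
\Xi=\{\xi\in\Sigma\ |\ \dim\calO_{F,\xi}=c\}.
\]
The elements of $\Xi$ are generic points of the closed set $\Sigma$. So there are finitely many, and none specialises to another. For $\xi\in\Xi$, consider Temkin's sequence for $F^{(c)}\times_F\Spec\calO_{F,\xi}$. Its centres lie over $\xi$. For $j=1,2,\dots$, let step $(c,j)$ blow up the schematic closure of the union, over $\xi\in\Xi$, of the $j$-th centres of these sequences. Over each $\Spec\calO_{F,\xi}$ this reproduces Temkin's sequence, and nothing changes over the other points with local ring of dimension at most $c$. The result $F^{(c+1)}$ is therefore regular over all such points. The process stops once $c>\dim F$, and (a) is clear.

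We prove (b) and (c) by induction on the step. For the first step (b) is clear. For step $(c,j)$, the set $\Xi'$ attached to $F'$ consists of the generic points of the fibres over $\Xi$. The corresponding maps $\Spec\calO_{F',\xi'}\to\Spec\calO_{F,\xi}$ are regular and surjective. Hence the centre for $F'$ and the inverse image of the centre for $F$ agree over each $\Spec\calO_{F',\xi'}$. By flatness, all associated points of the inverse image lie over $\Xi'$. So the two subschemes are equal.

For (c), suppose that the current stage for $F\times F'$ is the product $G\times G'$ of the current stages, and let $C\subset G$ and $C'\subset G'$ be the next centres. We claim that the next centre for $F\times F'$ is the schematic union of $C\times G'$ and $G\times C'$. This is clear for the first step. For step $(c,j)$, the set $\Xi$ of $F\times F'$ consists of the generic points of the subsets $\overline{\{\xi\}}\times F'$ and $F\times\overline{\{\xi'\}}$, where $\xi$ and $\xi'$ run through the sets $\Xi$ of the factors. Near a point of the first kind the projection to $F$ is smooth, so by (b) the centre there is $C\times G'$. Since $G'$ is reduced and birational to $F'$, all associated points of $C\times G'$ lie over points of the first kind. The same holds with the factors exchanged, which proves the claim.

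If $I$ and $I'$ are the ideals of $C$ and $C'$, this union has ideal
\[
(I\otimes_\bfk\calO_{G'})\cap(\calO_G\otimes_\bfk I')=I\otimes_\bfk I'.
\]
Its Rees algebra is the Segre product of those of $I$ and $I'$. So its blow-up is the product of the two blow-ups.
\end{proof}

Each connected component of $\widetilde F$ is birational to an irreducible component of $F_{\rm red}$. Let $\mu_F:\widetilde F\to\ZZ$ be the locally constant function which records the multiplicity of $F$ along that component. It is preserved by smooth pullback and is multiplicative for products.

\subsection{Resolution in families}

A scheme $F$ is \emph{rigid} if $T^1(F;\calO_F)=0$. This is a local condition. It is stable under products, and by (T3) it ascends and descends along smooth surjections.

\begin{defn}
A \emph{rigid family} is a flat morphism $p:\calX\to Y$ with rigid fibres. A \emph{trivialisation} of $p$ consists of an \'etale morphism $U\to\calX$ and an \'etale $Y$-morphism $U\to F\times Y$, with $F$ affine and rigid.
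\end{defn}

\begin{lem}\label{lemTriv}
If $p:\calX\to Y$ is flat at $x$ and its fibre is rigid at $x$, then $p$ has a trivialisation around $x$. In particular $p$ is a rigid family near $x$, and compositions of rigid families are rigid families.
\end{lem}
\begin{proof}
After shrinking, $\calX$ is affine and flat and the fibre $F$ through $x$ is rigid. If $I$ is the ideal of $F$, then the modules $I^n/I^{n+1}$ are free over $\calO_F$. By Lemma \ref{lemExt}, the identity of $F$ extends to a map $U\to F$ on an \'etale neighbourhood. The map $U\to F\times Y$ is a morphism of flat $Y$-schemes which is an isomorphism on the fibre. Hence it is \'etale along that fibre.
\end{proof}

\begin{prop}\label{propFam}
Let $p:\calX\to Y$ be a rigid family. There is a unique sequence, consisting of a closed subscheme of $\calX$ followed by blow-ups, which in every trivialisation is the pullback of the sequence of Proposition \ref{propRes} for $F$. Its end result $\rho:\widetilde\calX\to\calX$ is projective, the morphism $\tilde p=p\circ\rho$ is smooth, and the functions $\mu_F$ glue to a locally constant function $\mu$ on $\widetilde\calX$.
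\end{prop}
\begin{proof}
In a trivialisation the map $U\to F$ is flat, so the sequence for $F$ pulls back to a sequence of blow-ups. By \'etale descent of closed subschemes, applied one step at a time, it suffices to show that two trivialisations $(\alpha,p):U\to F\times Y$ and $(\alpha',p):U\to F'\times Y$ give the same sequence and the same function.

This is a local question. We may assume that $Y$ is closed in $\Aff^N$ and that $U=U^+\times_{\Aff^N}Y$, where $U^+$ is affine and \'etale over $F\times\Aff^N$. Let $I$ be the ideal of $U$ in $U^+$. By flatness, $I^n/I^{n+1}=p^*N_n$ for some coherent sheaf $N_n$ on $Y$. The sheaf $T^1(F';p^*N_n)$, formed using $\alpha'$, is the pullback of $T^1(F';\calO_{F'})\otimes_\bfk N_n$, and so it vanishes. By Lemma \ref{lemExt} we may assume that $\alpha'$ extends to $U^+$. The resulting map $U^+\to F'\times\Aff^N$ is \'etale along $U$ by the fibre criterion, hence everywhere after shrinking.

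Now both $U^+\to F$ and $U^+\to F'$ are smooth. By Proposition \ref{propRes}(b), both pulled back sequences are the sequence for $U^+$, and both functions are $\mu_{U^+}$. It remains to restrict to $U$.
\end{proof}

\subsection{Pullbacks for rigid families}

\begin{defn}\label{defRigidPull}
For a rigid family $p:\calX\to Y$ we set
\[
p^*:=\rho_*\circ\mu\circ\tilde p^*:A_*(Y)\to A_*(\calX).
\]
\end{defn}

If $p$ is smooth, this is the usual pullback.

\begin{lem}\label{lemRigid}
Let $p:\calX\to Y$ be a rigid family.
\begin{enumerate}[\rm(a)]
\item Let $g:Y'\to Y$ be a morphism, with base changes $g'$ and $p'$. Then $p^*g_*=g'_*p'^*$ if $g$ is projective, and $g'^*p^*=p'^*g^*$ if $g$ is l.c.i.
\item If $p_1:Y\to S$ is a rigid family, then $(p_1p)^*=p^*p_1^*$.
\item For any rigid family $p_2$ one has $(p\times p_2)^*(u\times v)=p^*u\times p_2^*v$.
\end{enumerate}
\end{lem}
\begin{proof}
The formation of $(\widetilde\calX,\mu)$ commutes with base change. Both $\calX$ and $\widetilde\calX$ are flat over $Y$, so $g'$ is transverse to $\rho$. Hence (a) follows from (BC).

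For (b), the scheme $\calX$ is \'etale locally of the form $F\times F_1\times S$, compatibly with a trivialisation $F_1\times S$ of $Y$. By Proposition \ref{propRes}(c) and induction on the step, each stage for $p_1p$ is the fibre product over $Y$ of the stages for $p$ and $p_1$. So the end result is $\widetilde\calX\times_Y\widetilde Y$, with the function $\mu\mu_1$. Now apply (BC) to the smooth map $\widetilde\calX\to Y$ and the projective map $\widetilde Y\to Y$. In the same way the resolution for $p\times p_2$ is the product of the two resolutions, which gives (c).
\end{proof}

The next lemma says that rigid families are related by l.c.i.\ morphisms only in the way that smooth families are.

\begin{lem}\label{lemKey}
Let $g:\calX_2\to\calX_1$ be an l.c.i.\ morphism of $Y$-schemes, and suppose that $p_2:\calX_2\to Y$ is a rigid family. Then $p_1:\calX_1\to Y$ is a rigid family near the image of $g$. If it is one everywhere, then $g^*p_1^*=p_2^*$.
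\end{lem}
\begin{proof}
Near a point $x$, the scheme $\calX_2$ is cut out by a regular sequence $h=(h_1,\dots,h_r)$ in an open subset $P$ of $\calX_1\times\Aff^N$. Since $\calX_2$ is flat over $Y$, the local criterion shows that
\[
(p_1,h):P\longrightarrow Y\times\Aff^r
\]
is flat at $x$. Its fibre through $x$ is a fibre of $p_2$. By Lemma \ref{lemTriv}, near $x$ the pair $(P,\calX_2)$ is \'etale locally isomorphic over $Y$ to
\[
\big(F\times\Aff^r\times Y,\ F\times\{0\}\times Y\big),
\]
with $F$ rigid. So $P\to Y$ is a rigid family near $x$. As $P\to\calX_1$ is smooth, $p_1$ is flat with rigid fibre at $g(x)$. This proves the first claim.

By Proposition \ref{propRes}(b), the sequence for $P\to Y$ is pulled back from $\calX_1$, and in the local model above it is pulled back from $F$. Hence it restricts to the sequence for $\calX_2$. Thus $\widetilde\calX_2=\calX_2\times_{\calX_1}\widetilde\calX_1$, compatibly with the functions $\mu$, and the local model shows that this square is transverse. The second claim now follows from (BC) and the functoriality of l.c.i.\ pullbacks.
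\end{proof}

\begin{lem}\label{lemSpread}
Let $p:\calX\to Y$ be a rigid family of affine schemes and let $Y\subset\calY$ be a closed embedding in an affine scheme. Then $p$ is the restriction of a rigid family $\calX^+\to\calY$.
\end{lem}
\begin{proof}
Let $Y_n$ be the $n$-th infinitesimal neighbourhood of $Y$. Suppose that $p$ has been extended to a flat morphism $\calX_n\to Y_n$. This is again a rigid family, so it is locally \'etale over $F\times Y_n$. Hence it extends \'etale locally to $Y_{n+1}$, and by (T2) it extends globally. Lift a closed embedding $\calX\subset Y\times\Aff^N$ to all the $\calX_n$ and apply Lemma \ref{lemAlg}. The flat family so obtained is rigid near $\calX$ by Lemma \ref{lemTriv}.
\end{proof}

\section{Unobstructed morphisms}

\subsection{Charts}

\begin{defn}\label{defUnob}
A \emph{chart} for $f:X\to Y$ consists of an \'etale morphism $U\to X$ and a morphism $\varphi:U\to F$ to a rigid scheme, such that
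\[
(\varphi,f):U\to F\times Y\ \text{ is l.c.i.}\qquad\text{and}\qquad T^1(F;\calO_U)=0.
\]
The morphism $f$ is \emph{unobstructed} if $X$ is covered by charts.
\end{defn}

Taking $F$ to be a point, we see that l.c.i.\ morphisms are unobstructed. So are rigid families and products of unobstructed morphisms. The property is preserved by smooth base change and by precomposition with a smooth morphism.

For an affine $Y$-scheme $X$ and a local Artin algebra $R$, a \emph{deformation of $X$ over $Y$} with base $R$ is a flat deformation $X_R$ of $X$ together with an extension $X_R\to Y$ of the structure map. We say that \emph{deformations extend} if this can always be lifted along any surjection $R'\to R$ of local Artin algebras.

\begin{lem}\label{lemVersal}
Let $f:X\to Y$ be a morphism of affine schemes.
\begin{enumerate}[\rm(a)]
\item If $f$ is unobstructed, then deformations of $X$ over $Y$ extend.
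\item If deformations of $X$ over $Y$ extend, then there is a regular embedding $X\subset\calX$ in an affine $Y$-scheme with $T^1(\calX/Y;\calO_X)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We may assume that $R'\to R$ has square-zero kernel. By (T2), applied to $Y\times\Spec R\subset Y\times\Spec R'$, the question is \'etale local on $X$. So we may assume that there is a chart $\varphi:X\to F$ and that $X$ is cut out by a regular sequence $h$ in an affine open subset $W$ of $F\times Y\times\Aff^N$. By (T1), $\varphi$ extends to $X_R$. Hence the embedding extends to a closed embedding $X_R\subset W\times\Spec R$ over $Y$. By flatness its ideal is generated by lifts of $h$. Any further lifts to $W\times\Spec R'$ define the required deformation.

(b) Choose generators $v_1,\dots,v_m$ of the $\calO_X$-module $T^1(X/Y;\calO_X)$. They define a deformation with base $\bfk[t_1,\dots,t_m]/(t)^2$, which we extend to all orders. Lift a closed embedding $X\subset Y\times\Aff^N$ to these deformations and apply Lemma \ref{lemAlg} with $B=\Aff^m$. We obtain an affine $Y$-scheme $\calX$ in which $X$ is cut out by the regular sequence $t_1,\dots,t_m$. By (T3) the sequence
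\[
\calO_X^m=T^1(X/\calX;\calO_X)\to T^1(X/Y;\calO_X)\to T^1(\calX/Y;\calO_X)\to0
\]
is exact, and its first map sends the standard basis to $v_1,\dots,v_m$.
\end{proof}

\begin{prop}\label{propFlat}
A scheme is unobstructed if and only if its structural morphism is. Flat morphisms with unobstructed fibres are unobstructed, and they are closed under composition and arbitrary base change.
\end{prop}
\begin{proof}
The ``if'' part of the first claim is Lemma \ref{lemVersal}(a). The ``only if'' part is a case of the second claim.

Let $f:X\to Y$ be flat with unobstructed fibres. We may assume that $X$ is affine. Lemma \ref{lemVersal}(b) embeds a fibre $X_y$ regularly in an affine scheme $F$ with $T^1(F;\calO_{X_y})=0$. By Lemma \ref{lemNak}(a), $F$ is rigid after shrinking. Since $f$ is flat, Lemma \ref{lemExt} extends the embedding to a map $\varphi:U\to F$ on an \'etale neighbourhood of $X_y$ in $X$. Then $(\varphi,f)$ is a morphism of flat $Y$-schemes which is l.c.i.\ on the fibre over $y$, so it is l.c.i.\ near $X_y$. By Lemma \ref{lemNak}(b), $T^1(F;\calO_U)$ vanishes near $X_y$. Thus we have a chart.

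Stability under base change is clear. For compositions, we pass to fibres. We must show that $X$ is unobstructed if $Y$ is and if $f:X\to Y$ is flat with unobstructed fibres. Locally, let $\varphi:X\to F$ be a chart for $f$ and $\psi:Y\to F'$ a chart for $Y\to\Spec\bfk$. Then $(\varphi,\psi f):X\to F\times F'$ is l.c.i., and by flatness
\[
T^1(F\times F';\calO_X)=T^1(F;\calO_X)\oplus f^*T^1(F';\calO_Y)=0.\qedhere
\]
\end{proof}

\subsection{Presentations}

\begin{defn}
A \emph{presentation} of $f:X\to Y$ is a diagram
\[
X\xleftarrow{\ q\ }X'\xrightarrow{\ i\ }\calX\xrightarrow{\ p\ }Y,\qquad p\circ i=f\circ q,
\]
where $q$ is an affine fibration, $i$ is l.c.i.\ and $p$ is a rigid family. Its \emph{associated map} is
\[
(q^*)^{-1}\,i^*\,p^*:A_*(Y)\to A_*(X).
\]
\end{defn}

\begin{prop}\label{propGlobal}
Let $f:X\to Y$ be an unobstructed morphism of affine schemes. Then $X$ is regularly embedded over $Y$ in an affine rigid family $\calX\to Y$ with $T^1(\calX/Y;\calO_X)=0$.
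\end{prop}
\begin{proof}
Take $X\subset\calX$ as in Lemma \ref{lemVersal}. We must show that $\calX\to Y$ is a rigid family near each $x\in X$. A chart at $x$ gives an \'etale map $U\to X$ and a regular embedding of $U$ in an affine open subset $W$ of $F\times Y\times\Aff^N$. The quotients of consecutive powers of its ideal are locally free, and $T^1(\calX/Y;\calO_U)=0$. So Lemma \ref{lemExt} extends $U\to\calX$ to a $Y$-morphism $g:W'\to\calX$ on an \'etale neighbourhood of $U$ in $W$. By (T4), $g$ is l.c.i.\ near $U$. Since $W'\to Y$ is a rigid family, Lemma \ref{lemKey} applies.
\end{proof}

\begin{prop}\label{propIndep}
An unobstructed morphism $f:X\to Y$ has a presentation, and all its presentations have the same associated map.
\end{prop}
\begin{proof}
Choose affine fibrations $Y'\to Y$ and $X'\to X\times_YY'$ with $Y'$ and $X'$ affine. Proposition \ref{propGlobal}, applied to $X'\to Y'$, gives $i_1:X'\to\calX_1$. Since $Y'\to Y$ is smooth, we obtain a presentation $(q_1,i_1,p_1)$ of $f$ in which $\calX_1$ is affine and
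\begin{equation}\label{eqVersal}
T^1(\calX_1/Y;\calO_{X'})=0.
\end{equation}

Let $(q_2,i_2,p_2)$ be any other presentation. The associated map of a presentation $(q,i,p)$ is unchanged by the following two operations:
\begin{enumerate}[(i)]
\item replacing $X'$ by an affine fibration over it;
\item replacing $(i,p)$ by $(i',pg)$, where $i=gi'$, the maps $i'$ and $g$ are l.c.i., and $pg$ is a rigid family.
\end{enumerate}
For (i) this is clear, and for (ii) it is Lemma \ref{lemKey}.

By (i) we may assume that both presentations have the same $X'$ and $q$, with $X'$ affine. Condition (\ref{eqVersal}) still holds. Choose an affine fibration $\calX_2'\to\calX_2$ with affine total space. Since $X'$ is affine, $i_2$ lifts to $\calX_2'$. Combining a lift with a closed embedding $X'\subset\Aff^N$, we get a closed embedding
\[
i_3:X'\longrightarrow\calX_3:=\calX_2'\times\Aff^N.
\]
It is regular, because $i_2$ is l.c.i.\ and $\calX_3\to\calX_2$ is smooth. By (\ref{eqVersal}) and Lemma \ref{lemExt}, after replacing $\calX_3$ by an \'etale neighbourhood of $X'$, there is a $Y$-morphism $g:\calX_3\to\calX_1$ with $gi_3=i_1$. By (T4), $g$ is l.c.i.\ after shrinking. So the presentation given by $\calX_3$ arises by (ii) from each of the two given ones.
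\end{proof}

\subsection{Constructing $f^*$}

\begin{defn}
The \emph{pullback} $f^*$ along an unobstructed morphism is the map associated with any of its presentations.
\end{defn}

We can now prove the main theorem.

\begin{thm}\label{thmMain}
Let $f:X\to Y$ be unobstructed.
\begin{enumerate}[\rm(a)]
\item If $f$ is l.c.i., then $f^*$ is the given pullback of $A_*$.
\item If $g:Y\to S$ and $gf$ are also unobstructed, then $(gf)^*=f^*g^*$.
\item Let $g:Y'\to Y$ be transverse to $f$, with base changes $g'$ and $f'$, and suppose that $f'$ is unobstructed. Then $f^*g_*=g'_*f'^*$ if $g$ is projective, and $g'^*f^*=f'^*g^*$ if $g$ is l.c.i.
\item For any unobstructed $f_2$ one has $(f\times f_2)^*(u\times v)=f^*u\times f_2^*v$.
\item The map $f^*$ commutes with Chern class operators and with morphisms of oriented Borel--Moore homology theories.
\end{enumerate}
\end{thm}
\begin{proof}
For (a), use the presentation $(\mathrm{id},f,\mathrm{id})$. Part (e) holds because $f^*$ is built from pushforwards, l.c.i.\ pullbacks and their inverses, and locally constant functions. Part (d) follows from Lemma \ref{lemRigid}(c), since a product of presentations is a presentation.

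For (c), let $(q,i,p)$ be a presentation of $f$. As $p$ and $q$ are flat and $g$ is transverse to $f$, the map $\calX\times_YY'\to\calX$ is transverse to $i$. So the base change of $i$ is l.c.i., and we obtain a presentation of $f'$. The two identities hold for $q$ and $i$ by (BC) and functoriality, and for $p$ by Lemma \ref{lemRigid}(a).

It remains to prove (b). As in the proof of Proposition \ref{propIndep}, choose a presentation
\[
Y\xleftarrow{\ q\ }Y'\xrightarrow{\ j\ }\calY\xrightarrow{\ p_1\ }S
\]
of $g$ in which $j$ is a regular embedding of affine schemes. Let $X'\to X\times_YY'$ be an affine fibration with $X'$ affine, and let $r:X'\to X$ be the projection. By Proposition \ref{propGlobal}, $X'\to Y'$ factors as a regular embedding $i:X'\to\calX$ followed by an affine rigid family $p:\calX\to Y'$. Then $(r,i,qp)$ is a presentation of $f$.

By Lemma \ref{lemSpread}, $p$ is the restriction of a rigid family $p_+:\calX^+\to\calY$. The embedding $j_+:\calX\to\calX^+$ is regular, because $p_+$ is flat. Hence $(r,\,j_+i,\,p_1p_+)$ is a presentation of $gf$. Using parts (a) and (b) of Lemma \ref{lemRigid}, we find
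\begin{align*}
f^*g^*&=(r^*)^{-1}\,i^*p^*q^*\,(q^*)^{-1}j^*p_1^*
=(r^*)^{-1}\,i^*\,p^*j^*\,p_1^*\\
&=(r^*)^{-1}\,i^*\,j_+^*p_+^*\,p_1^*
=(r^*)^{-1}\,(j_+i)^*(p_1p_+)^*=(gf)^*.\qedhere
\end{align*}
\end{proof}

For an unobstructed scheme $X$ with structural morphism $\pi_X$, we define the \emph{fundamental class} $1_X:=\pi_X^*(1)$. If $X$ is projective, we write $[X]\in\LL$ for the pushforward to the point of $1_X\in\Omega_*(X)$.

\begin{cor}\label{corFund}
The classes $1_X$ extend those of Levine--Morel. They satisfy $1_{X\times Y}=1_X\times1_Y$, and $f^*1_Y=1_X$ for every unobstructed, in particular every l.c.i., morphism $f:X\to Y$ of unobstructed schemes. If $X\to B$ is flat and projective with unobstructed fibres and $B$ is connected, then $[X_b]\in\LL$ does not depend on $b$.
\end{cor}
\begin{proof}
Only the last claim needs an argument. Any two points of $B$ are joined by a chain of irreducible curves, so by base change we may assume that $B$ is a smooth connected curve. Let $f:X\to B$ be the family and let $i_b$ be the inclusion of a point. By (BC) and Theorem \ref{thmMain}(c), we have $[X_b]=i_b^*f_*f^*(1_B)$. The $\LL$-module $\Omega_*(B)$ is generated by $1_B$ and the classes of points \cite[Theorem 4.4.7]{LevineMorel}, so $i_b^*$ does not depend on $b$.
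\end{proof}

\begin{rem}
If the fibres of a rigid family have components of different dimensions, then $p^*$ is a sum of homogeneous maps of different degrees. This does not occur for Cohen--Macaulay fibres, once we restrict to a connected component. For such families and $A_*=CH_*$, Definition \ref{defRigidPull} gives the flat pullback, because $\rho_*(\mu_F[\widetilde F])=[F]$. Hence, by \cite[Proposition 6.5]{Fulton}, $f^*$ is the usual pullback on Chow groups whenever $f$ is flat with unobstructed Cohen--Macaulay fibres.
\end{rem}

\section{Determinantal and Pfaffian degeneracy loci}\label{secDet}

\subsection{Degeneracy loci}

Let $\MM$ be a space of general, symmetric or skewsymmetric matrices, and let $D\subsetneq\MM$ be the variety of matrices of rank at most $r$, with $r$ even in the last case. It is normal and Cohen--Macaulay. For $r>0$ its reduced singular locus is defined by the minors, respectively Pfaffians, of size $r$. See \cite{BrunsVetter} and \cite[Chapter 6]{Weyman}.

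Let $\varphi:Y\to\MM$ be a morphism and let $X=\varphi^{-1}(D)$, with ideal $I$. By generic perfection \cite[Section 3]{BrunsVetter}, $\varphi$ is transverse to $D$ exactly when $I$ has the expected grade. For Cohen--Macaulay $Y$ this means that $X$ has the expected codimension.

Assume that $\varphi$ is transverse to $D$. Then $X\to D\times Y$ is a regular embedding, since the Koszul homology of its equations is $\Tor^{\calO_\MM}(\calO_D,\calO_Y)$. Moreover $I$ is the pullback of the ideal of $D$ as a module, so
\begin{equation}\label{eqT1}
T^1(D;\calO_X)=\coker\big(\MM\otimes\calO_X\to\mathcal{H}om(I,\calO_X)\big).
\end{equation}
In other words, $T^1(D;\calO_X)$ vanishes when every first order deformation of $X$ in $Y$ is locally obtained by deforming the matrix.

\begin{lem}\label{lemHB}
Let $D$ be defined by the maximal minors of an $(n+1)\times n$ matrix, or by the submaximal Pfaffians of a skewsymmetric matrix of odd size. Then $T^1(D;\calO_X)=0$ for every scheme $Y$ and every l.c.i.\ morphism $X\to D\times Y$. In particular $D$ is rigid.
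\end{lem}
\begin{proof}
Locally $X$ is cut out by a regular sequence $h$ in $D\times Y_1$, where $Y_1=Y\times\Aff^N$. Lift $h$ to $\MM\times Y_1$. The module $\calO_{D\times Y_1}$ has finite projective dimension there, so $h$ is also regular on $\MM\times Y_1$ by the zero divisor theorem of Peskine--Szpiro \cite{PeskineSzpiro}. Its zero scheme therefore maps to $\MM$ transversally to $D$, and the inverse image of $D$ is $X$. Thus we may assume that $X=\varphi^{-1}(D)$ as in (\ref{eqT1}), and work over a local ring $R$ of the ambient scheme.

Let $a$ be the row of signed minors, respectively Pfaffians, of $\varphi$. Then $R/I$ has the free resolution
\[
0\to R^n\xrightarrow{\varphi}R^{n+1}\xrightarrow{a}R,\qquad\text{respectively}\qquad
0\to R\xrightarrow{a^T}R^e\xrightarrow{\varphi}R^e\xrightarrow{a}R.
\]
A homomorphism $I\to R/I$ is given by a row $b$, taken modulo $I$, such that
\begin{equation}\label{eqb}
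b\varphi+a\psi=0
\end{equation}
for some matrix $\psi$.

Suppose first that $\psi\in\MM\otimes R$. Let $a+\epsilon a'$ be the row of minors, respectively Pfaffians, of $\varphi+\epsilon\psi$ over $R[\epsilon]$, where $\epsilon^2=0$. Then $a'$ also satisfies (\ref{eqb}), so $(b-a')\varphi=0$. Since $\Ext^1_R(R/I,R)=0$, the row $b-a'$ is a multiple of $a$. Hence $b$ is the image of $\psi$ under the map in (\ref{eqT1}). This settles the case of minors.

In the Pfaffian case we must make $\psi$ skewsymmetric. By (\ref{eqb}) we have $a\psi a^T=0$, so $\psi a^T+\varphi c^T=0$ for some row $c$. Transposing gives
\begin{equation}\label{eqc}
c\varphi-a\psi^T=0.
\end{equation}
The maps $(a+\epsilon c)^T$, $\varphi+\epsilon\psi$ and $a+\epsilon b$ form a complex over $R[\epsilon]$. It lifts a resolution, so it resolves $R[\epsilon]/(a+\epsilon b)$. Consequently $R[\epsilon]/(a+\epsilon c)$ is an $\Ext^3$ of that module, and it is killed by the entries of $a+\epsilon b$. So
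\[
a+\epsilon b=(a+\epsilon c)(P+\epsilon Q)
\]
for some matrices $P$ and $Q$ over $R$. From $a(P-1)=0$ we get $P-1=\varphi P'$ for some $P'$. Then $b=c+c\varphi P'+aQ$, and (\ref{eqc}) gives $b\equiv c$ modulo $I$. Averaging (\ref{eqb}) and (\ref{eqc}), we may replace $b$ by $(b+c)/2$ and $\psi$ by $(\psi-\psi^T)/2$.
\end{proof}

\begin{defn}
A morphism $X\to Y$ is \emph{of determinantal type} if, \'etale locally on $X$, it lifts to an l.c.i.\ morphism $X\to D_1\times\cdots\times D_m\times Y$, with $m\geq0$ and each $D_j$ as in Lemma \ref{lemHB}.
\end{defn}

Recall that a closed embedding $X\subset Y$ is \emph{perfect of grade $c$} if $\calO_X$ has grade and projective dimension $c$ over $\calO_Y$ at each point of $X$. It is \emph{Gorenstein} if moreover $\mathcal{E}xt^c(\calO_X,\calO_Y)$ is invertible on $X$.

\begin{prop}\label{propDet}
Morphisms of determinantal type are unobstructed, and they are closed under composition and transverse base change. They include l.c.i.\ morphisms, perfect embeddings of grade two and perfect Gorenstein embeddings of grade three.
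\end{prop}
\begin{proof}
We have $T^1(\prod_jD_j;\calO_X)=\bigoplus_jT^1(D_j;\calO_X)$. Each summand vanishes by Lemma \ref{lemHB}, applied with the other factors absorbed into $Y$. The closure properties follow from those of l.c.i.\ morphisms. By the theorems of Hilbert--Burch and Buchsbaum--Eisenbud \cite{BuchsbaumEisenbud}, the two kinds of embeddings are locally of the form $\varphi^{-1}(D)\subset Y$, with $D$ as in Lemma \ref{lemHB} and $\varphi$ transverse to $D$.
\end{proof}

\subsection{Computing the classes}

Let $E$ and $E'$ be vector bundles and $L$ a line bundle on $Y$. Let $\calM$ be one of
\[
\Hom(E,E'),\qquad S^2E^\vee\otimes L,\qquad\wedge^2E^\vee\otimes L,
\]
and let $\calD\subset\calM$ be the locus of rank at most $r$, a bundle with fibre $D$. Let $\pi:G\to Y$ be the Grassmann bundle of rank $r$ quotients $E\to Q$, with kernel $K$. In the first case we let $G$ parametrise in addition a rank $r$ subbundle $S\subset E'$, with quotient $C$. Let $\calM'\subset\pi^*\calM$ be the subbundle
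\[
\Hom(Q,S),\qquad S^2Q^\vee\otimes L,\qquad\wedge^2Q^\vee\otimes L,
\]
respectively.

When $Y$ is a point, the total space of $\calM'$ is the closure of the graph of the rational map $D\dashrightarrow G$ which sends a matrix of rank $r$ to its coimage and image. In a suitable projective embedding of $G$, this map is given by the minors, respectively Pfaffians, of size $r$. So $\calM'$ is the blow-up of the reduced singular locus of $D$. It is smooth, and Proposition \ref{propRes}(a) gives
\begin{equation}\label{eqNash}
\widetilde D=\calM'.
\end{equation}

\begin{lem}\label{lemDRigid}
If $D$ has codimension at least two in $\MM$, then $D$ is rigid.
\end{lem}
\begin{proof}
Let $Y$ be a point and assume $r>0$, the case $r=0$ being trivial. Let $U\subset D$ be the locus of rank $r$. It is the complement in $\calM'$ of the zero locus of the determinant. Its normal bundle in $\MM$ is pulled back from the bundle $N=K^\vee\otimes C$, $S^2K^\vee$ or $\wedge^2K^\vee$ on $G$. The normal module of $D$ is torsion free, so by (\ref{eqT1}) it suffices to show that $\MM\otimes\calO(D)\to H^0(U,N)$ is onto.

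The direct image of $\calO_U$ on $G$ is a sum of Schur bundles $P_\lambda$, equal to $S_\lambda Q\otimes S_\lambda S^\vee$ in the first case and to $S_\lambda Q$ in the others. Here $\lambda_1\geq\dots\geq\lambda_r$ are integers, and the summands with $\lambda_r\geq0$ make up the direct image of $\calO_{\calM'}$. By the Borel--Weil theorem, $H^0(S_\lambda Q\otimes S_\nu K)$ is irreducible if $\lambda_r\geq\nu_1$ and is zero otherwise. The same holds for $S^\vee$ and $C^\vee$. The weights $\nu$ which define $N$ are $(0,\dots,0,-1)$ for both $K$ and $C^\vee$, respectively $(0,\dots,0,-2)$, respectively $(0,\dots,0,-1,-1)$. Since $N$ has rank at least two, at least one of its weights has $\nu_1=0$.

Hence $H^0(G,N\otimes P_\lambda)$ vanishes unless $\lambda_r\geq0$, and in that case it is irreducible. For such $\lambda$, the space $H^0(G,P_\lambda)$ is nonzero and lies in $\calO(\calM')=\calO(D)$. As $\MM$ generates $N$, the equivariant map $\MM\otimes H^0(G,P_\lambda)\to H^0(G,N\otimes P_\lambda)$ is nonzero. It is therefore onto.
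\end{proof}

\begin{thm}\label{thmFormula}
Let $Y$ be any scheme, let $\varphi$ be a section of $\calM$ transverse to $\calD$, and let $\iota:X=\varphi^{-1}(\calD)\to Y$ be its degeneracy locus. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $D$ is as in Lemma \ref{lemHB};
\item $D$ has codimension at least two, and $Y$ is covered by trivialisations of the bundles in which $\varphi$ is a flat morphism to $\MM$.
\end{enumerate}
Then $\iota$ is unobstructed, and on $A_*(Y)$ we have
\[
\iota_*\circ\iota^*=\pi_*\circ\tilde c_{\rm top}(\pi^*\calM/\calM')\circ\pi^*.
\]
If $Y$ is smooth, then $X$ is unobstructed and $\iota_*(1_X)=\pi_*\,c_{\rm top}(\pi^*\calM/\calM')$.
\end{thm}
\begin{proof}
Locally $T^1(D;\calO_X)=0$. In case (a) this is Lemma \ref{lemHB}. In case (b) it follows from Lemma \ref{lemDRigid}, since $X\to D$ is flat. So the local maps $X\to D$ are charts for $\iota$, and also for $X\to\Spec\bfk$ when $Y$ is smooth.

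The regular embedding $i:X\to\calD$ and the rigid family $p:\calD\to Y$ form a presentation of $\iota$. By (\ref{eqNash}) we have $\widetilde\calD=\calM'$ and $\mu=1$. Write $j:\calD\to\calM$ and $s:\calM'\to\pi^*\calM$ for the inclusions, $\pi':\pi^*\calM\to\calM$ and $v:\pi^*\calM\to G$ for the projections, and $\varphi_G$ for the section of $v$ induced by $\varphi$. Then $j\rho=\pi's$ and $\tilde p=\pi vs$. Applying (BC) twice and then (\ref{eqTop}), we obtain
\begin{align*}
\iota_*\iota^*&=\iota_*\,i^*\rho_*\,\tilde p^*=\varphi^*j_*\rho_*\,\tilde p^*=\varphi^*\pi'_*\,s_*s^*\,v^*\pi^*\\
&=\pi_*\,\varphi_G^*\,s_*s^*\,v^*\pi^*=\pi_*\,\tilde c_{\rm top}(\pi^*\calM/\calM')\,\pi^*.
\end{align*}
The last claim follows from $1_X=\iota^*1_Y$.
\end{proof}

For skewsymmetric $\varphi$ and $r=e-3$, the fixed point formula for the pushforward from a Grassmann bundle \cite{CZZ} turns this expression into (\ref{eqIntro}). For $e=3$ it reduces to $c_3(\wedge^2E^\vee\otimes L)$, the Levine--Morel class of a zero scheme.

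\begin{rem}\label{remLag}
In a Lagrangian Grassmann bundle over a smooth base, consider the Schubert variety where the tautological bundle $U$ meets a fixed Lagrangian subbundle $V$ in dimension at least $a$. It is locally the inverse image of a symmetric variety $D$ under a smooth map. For $a=1$ it is a hypersurface, and for $a\geq2$ it is rigid by Lemma \ref{lemDRigid}. Hence it has a fundamental class in every oriented theory. For $a\geq2$ this class is that of the smooth variety of rank $a$ subspaces of $U\cap V$, by (\ref{eqNash}).
\end{rem}

\subsection{The limits of the construction}

We conclude by showing that the codimensions in Proposition \ref{propDet} are the largest possible. The argument is the one Levine used in \cite{Levine}.

\begin{prop}\label{propSharp}
There is no assignment $X\mapsto1_X\in\Omega_*(X)$, equal to the usual one on smooth schemes and compatible with l.c.i.\ pullbacks, on the Cohen--Macaulay schemes of embedding codimension at most three. The same holds for the Gorenstein schemes of embedding codimension at most four.
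\end{prop}
\begin{proof}
Let $S_1,S_2\subset\PP^N$ be smooth and arithmetically Cohen--Macaulay, with projectively equivalent hyperplane sections $H$. The projective cone $V_k$ over $S_k$ has among its hyperplane sections both $S_k$ and the cone $V$ over $H$. If fundamental classes exist for these cones, then (\ref{eqTop}) shows that $[S_k]$ and $[V]$ are both the pushforward of $\tilde c_1(\calO(1))(1_{V_k})$ to the point. Hence $[S_1]=[S_2]$ in $\LL$, and $S_1$ and $S_2$ have the same Euler characteristic.

For the first claim, take in $\PP^5$ the Veronese surface and $\PP^1\times\PP^1$ embedded by $\calO(1,2)$. Here $H$ is the rational normal quartic, and the Euler characteristics are $3$ and $4$. For the second claim, take in $\PP^7$ the variety of complete flags in $\bfk^3$ and $\PP^1\times\PP^1\times\PP^1$, which are arithmetically Gorenstein. Here $H$ is the del Pezzo surface of degree six, and the Euler characteristics are $6$ and $8$.
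\end{proof}

\end{document}
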